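\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\RA}{\mathbf{A}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\bk}{\bar{k}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Cone}{Cone}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
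\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\begin{document}

\title[Invariant subgroup in families]
{The invariant Brauer subgroup for a family of connected algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao proved that the \'etale Brauer--Manin set of a smooth variety with an action of a connected algebraic group is determined by the covers to which the action lifts and by their invariant Brauer classes. We prove this for arbitrary varieties and for groups varying in a non-degenerate family, for instance any abelian scheme or reductive group scheme. The method also applies to certain fibrations without a group action. In Cao's setting we show moreover that, with no covers at all, the invariant classes determine the Brauer--Manin set up to finitely many further classes. Counterexamples show that these further classes can be necessary and that the non-degeneracy hypothesis cannot be removed.

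Keywords: group scheme, Brauer group, \'etale Brauer--Manin obstruction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field with ring of ad\`eles $\RA_k$, and let $X$ be a $k$-variety, possibly singular. We write $\mu$ for the \'etale sheaf of all roots of unity and $\Br(X)$ for the torsion subgroup of $H^2(X,\BG_m)$. This is the image of $H^2(X,\mu)$, and it is all of $H^2(X,\BG_m)$ when $X$ is smooth. For a subset $S$ of $\Br(X)$ or of $H^2(X,\mu)$, put
$$X(\RA_k)^S=\Big\{(x_v)\in X(\RA_k):\ \sum_v\inv_v\alpha(x_v)=0\ \text{ for all }\alpha\in S\Big\}.$$
The \'etale Brauer--Manin set of Skorobogatov \cite{Sk} and Poonen \cite{P} is
\begin{equation}\label{etbr}
X(\RA_k)^{\et,\Br}=\bigcap_{\substack{f:Y\xrightarrow{F}X\\ F\text{ finite}}}\ \bigcup_{\sigma\in H^1(k,F)}f_\sigma\big(Y_\sigma(\RA_k)^{\Br(Y_\sigma)}\big),
\end{equation}
where $f$ runs over the torsors under finite $k$-groups and $f_\sigma$ is the twist of $f$ by $\sigma$.

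Suppose that $X$ is smooth and that a connected algebraic $k$-group $G$ acts on it. Cao showed that \eqref{etbr} does not change if one keeps only the torsors to which the action lifts and only the invariant Brauer classes. He proved this for linear $G$ in \cite[Thm.~1.4]{C1}, where it is the key to Poonen's question on iterated descent, and for all $G$ in \cite[Thm.~1.3]{C2}. The latter result contains the theorem of Creutz \cite{Cr} that torsors under abelian varieties have no transcendental Brauer--Manin obstruction. The consequences for descent have since been extended to quotient stacks of smooth varieties by linear $k$-groups \cite{LWZ}. In all these results the group is defined over $k$, so they do not use the fibrewise symmetry of, say, a non-isotrivial family of abelian varieties.

In this article we let the group vary over an arbitrary base and we remove the smoothness assumption. We then examine what remains true without covers, and what happens when the group degenerates.

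\bigskip

Here are the definitions and the results. We fix an embedding $\bk\subset\BC$.

\begin{defi}
Let $B$ be a $k$-variety. A \emph{connected $B$-group} is a smooth separated group scheme $G\to B$ of finite type with connected fibres. It is \emph{non-degenerate} if $G(\BC)\to B(\BC)$ is a Serre fibration. A \emph{$G$-variety} is a variety $X$ over $B$ with an action $\rho:G\times_BX\to X$.
\end{defi}

For $B=\Spec k$ the condition is empty. Abelian schemes, reductive group schemes, vector groups and their successive extensions are non-degenerate over any base (Lemma \ref{examples}). We write $p_1,p_2$ for the projections of $G\times_BX$.

\begin{defi}\label{definv}
Let $G$ be a connected $B$-group and $X$ a $G$-variety.

(1) A class $\alpha\in H^2(X,\mu)$ is \emph{invariant} if $X\to B$ factors through a finite \'etale $B$-scheme $B'$ such that $\rho^*\alpha-p_2^*\alpha$ comes from $H^2(G\times_BB',\mu)$. These classes form a subgroup $H^2_G(X,\mu)$, whose image in $\Br(X)$ is denoted by $\Br'_G(X)$. The same condition with $\Br$ in place of $H^2(-,\mu)$ defines a subgroup $\Br_G(X)\supset\Br'_G(X)$.

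(2) A finite \'etale $X$-scheme is \emph{$G$-compatible} if the action of $G$ lifts to it.

(3) The set $X(\RA_k)^{G\text{-}\et,\Br_G}$ (resp. $X(\RA_k)^{G\text{-}\et,\Br'_G}$) is defined by \eqref{etbr}, with $f$ restricted to $G$-compatible torsors and $\Br(Y_\sigma)$ replaced by $\Br_G(Y_\sigma)$ (resp. $\Br'_G(Y_\sigma)$).
\end{defi}

For $B=\Spec k$ and $X$ smooth, the groups in (1) are those of \cite{C2} on every geometrically connected component. By Lemma \ref{component}, the sets in (3) are then exactly those of \cite{C2}.

\begin{thm}\label{main}
Let $B$ be a $k$-variety, $G$ a non-degenerate connected $B$-group and $X$ any $G$-variety. Then
$$X(\RA_k)^{\et,\Br}=X(\RA_k)^{G\text{-}\et,\Br_G}=X(\RA_k)^{G\text{-}\et,\Br'_G}.$$
\end{thm}

Cao's theorem is the case where $B=\Spec k$ and $X$ is smooth. The next statement is a version in families of \cite[Cor.~7.3]{C2} and of Creutz's theorem. We call $X$ \emph{homogeneous with connected stabilisers} if $X\to B$ is faithfully flat and $(\rho,p_2):G\times_BX\to X\times_BX$ is faithfully flat with geometrically connected fibres.

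\begin{cor}\label{homog}
In Theorem \ref{main}, suppose that $X$ is homogeneous with connected stabilisers. Then in \eqref{etbr} it suffices to take the torsors $Y$ pulled back from $B$ and the groups $\Br'_G(Y_\sigma)$. If $X$ is a $G$-torsor, for example a torsor under an abelian scheme, all these Brauer classes vanish on the geometric fibres of $Y_\sigma\to B$.
\end{cor}

The proof of Theorem \ref{main} rests on a criterion in which no group appears (Theorem \ref{criterion}). It also gives the following result.

\begin{thm}\label{fibration}
Let $q:X\to Z$ be a morphism of geometrically connected $k$-varieties. Suppose that $X(\BC)\to Z(\BC)$ is a Serre fibration whose fibres are connected, with abelian $\pi_1$ and trivial $\pi_2$. Then in \eqref{etbr} it suffices to take the torsors $Y$ pulled back from $Z$, and the classes in $H^2(Y_\sigma,\mu)$ that vanish on the geometric fibres of $Y_\sigma\to Z$.
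\end{thm}

For $Z=\Spec k$ and $X$ smooth, this is essentially due to Harpaz and Schlank \cite[Thm.~1.1, Cor.~1.2]{HS}. Corwin and Schlank \cite{CS} study the \'etale Brauer--Manin obstruction in fibrations by means of homotopy sections.

Creutz's theorem involves no covers. It suggests the stronger equality $X(\RA_k)^{\Br(X)}=X(\RA_k)^{\Br'_G(X)}$ for every smooth variety with an action of a connected $k$-group. We prove this up to a finite group.

\begin{thm}\label{finite}
Let $G$ be a connected algebraic $k$-group and $X$ a smooth geometrically connected $G$-variety. The elements of $\Br(X)$ orthogonal to $X(\RA_k)^{\Br'_G(X)}$ form a subgroup of finite index. Hence there is a finite subgroup $S\subset\Br(X)$ such that
$$X(\RA_k)^{\Br(X)}=X(\RA_k)^{\Br'_G(X)+S}.$$
\end{thm}

Three natural strengthenings of these results are false.

\begin{prop}\label{sharp}
\textup{(1)} One cannot always take $S=0$ in Theorem \ref{finite}. If $\mu_4\subset k$, there is a bielliptic surface $X$ with an action of an elliptic curve $G$ such that $X(\RA_k)^{\Br(X)}\neq X(\RA_k)^{\Br_G(X)}$.

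\textup{(2)} Non-degeneracy cannot be omitted from Theorem \ref{main}. If $\mu_3\subset k$, there is a commutative connected $\BA^1$-group $G$ such that $X=G$ satisfies $X(\RA_k)^{G\text{-}\et,\Br_G}\not\subset X(\RA_k)^{\Br(X)}$.

\textup{(3)} For singular varieties, Theorem \ref{main} fails if $\Br$ is replaced by all of $H^2(-,\BG_m)$, even when $G$ is trivial.
\end{prop}

\bigskip

The article is organised as follows. In \S2 we prove a topological result on degree $2$ cohomology in towers of finite covers. In \S3 we apply it to the orbits of $G$; as in \cite{C2}, the geometric input is Cartan's theorem that a Lie group has trivial $\pi_2$. In \S4 we prove the descent statements. There we replace Cao's descent along central isogenies of $k$-groups by a duality argument for complexes of Galois modules, an idea that comes from the homology obstruction of \cite{HS}. The theorems are proved in \S5 and the counterexamples are given in \S6.

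\bigskip

\textbf{Conventions and notation.}
A variety is a separated $k$-scheme of finite type. We put $\Gamma=\mathrm{Gal}(\bk/k)$ and $\ol X=X\times_k\bk$, and $\pi_0(X)$ is the finite \'etale $k$-scheme of geometric connected components of $X$. Cohomology and fundamental groups of schemes are \'etale, and homomorphisms out of profinite groups are continuous. The image in $H^i(\ol X,-)$ of a class on $X$ is its \emph{geometric class}. We freely use the Riemann existence theorem and the comparison theorem \cite[XII.5.1]{SGA1}, \cite[XVI.4.1]{SGA4}, neither of which requires smoothness.

A \emph{pro-variety} is the limit $V$ of a sequence of varieties $V_n$ with finite \'etale transition maps. Its cohomology is the direct limit of that of the $V_n$, and we put $V(\RA_k)=\varprojlim V_n(\RA_k)$. Every family of local lifts of an adelic point along a finite morphism is again adelic. If $\ol V$ is connected, $\widetilde V$ denotes its universal pro-finite \'etale cover.

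None of the sets above imposes a condition at a complex place. From now on we therefore omit the complex places from $\RA_k$.

\section{Preliminaries on fibrations}

This section is purely topological. We put $\Lambda=\BQ/\BZ$, and all covers are finite, connected and pointed.

\begin{prop}\label{top}
Let $F\to X\to Z$ be a homotopy fibre sequence of connected pointed CW complexes, where $F$ and $X$ have the homotopy type of finite complexes. Suppose that $M=\pi_1(F)$ is abelian and that $\pi_2(F)=0$. Put
$$W=\varinjlim_{Z'}\Ker\big(H^2(X\times_ZZ',\Lambda)\to H^2(F,\Lambda)\big),$$
where $Z'$ runs over the covers of $Z$. Then $W\to\varinjlim_YH^2(Y,\Lambda)$ is bijective, where $Y$ runs over all the covers of $X$.
\end{prop}

\begin{proof}
We may assume that $X\to Z$ is a fibration. For a cover $Y$ of $X$, let $Z_Y$ be the cover of $Z$ defined by the image of $\pi_1(Y)$. The fibre $F_Y$ of $Y\to Z_Y$ is a connected cover of $F$. Put $M_Y=\pi_1(F_Y)\subset M$. The Serre spectral sequence gives a natural exact sequence
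\begin{multline}\label{serre}
\Hom(M_Y,\Lambda)^{\pi_1(Z_Y)}\xrightarrow{d_2}H^2(Z_Y,\Lambda)\to\Ker\big(H^2(Y,\Lambda)\to H^2(F_Y,\Lambda)\big)\\
\to H^1(Z_Y,\Hom(M_Y,\Lambda)).
\end{multline}
The group $\pi_1(Z_Y)$ is finitely generated, and $\Hom(M_Y,\Lambda)$ is a union of finite submodules. So every element of the last group dies on a cover of $Z_Y$. This proves:

\smallskip
$(*)$ \emph{A class in $H^2(Y,\Lambda)$ that vanishes on $F_Y$ comes from the base after pull-back along a cover of $Z_Y$.}
\smallskip

\emph{Injectivity.} Suppose that $w\in W$ dies on $Y$. After enlarging $Y$, we may assume by $(*)$ that $w$ is the pull-back of a class $z\in H^2(Z_Y,\Lambda)$. By \eqref{serre}, $z=d_2\chi$ for an invariant character $\chi$ of $M_Y$. Extend $\chi$ to $\tilde\chi:M\to\Lambda$. Its orbit under $\pi_1(Z_Y)$ is finite, so after pull-back along a cover of $Z_Y$ we may assume that $\tilde\chi$ is invariant. By naturality, $z=d_2\tilde\chi$ in the spectral sequence of $X\times_ZZ_Y\to Z_Y$. Hence $w=0$.

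\emph{Surjectivity.} By $(*)$, it suffices to show that each $\alpha\in H^2(Y,\Lambda)$ vanishes on $F_{Y'}$ for some cover $Y'$ of $Y$. Lift $\alpha$ to $H^2(Y,\BZ/n)$ for some $n$. Let $Y^\alpha\to Y$ be the corresponding principal fibration with fibre $K(\BZ/n,1)$, and let $F^\alpha$ be the fibre of $Y^\alpha\to Z_Y$. Since $\pi_2(F_Y)=0$, we have $H^2(F_Y,\BZ/n)=H^2(M_Y,\BZ/n)$, and $\widetilde M=\pi_1(F^\alpha)$ is the central extension
$$0\to\BZ/n\to\widetilde M\to M_Y\to0$$
classified, up to sign, by $\alpha|_{F_Y}$.

As in any fibration, $\pi_1(Y^\alpha)$ acts on the fundamental group $\widetilde M$ of the fibre, and the elements of $\widetilde M$ act by conjugation. The central subgroup $\BZ/n$ acts trivially, so the action factors through $\pi_1(Y)$. The group $\widetilde M$ is finitely generated and nilpotent, hence residually finite. It therefore has a characteristic subgroup $J$ of finite index with $J\cap\BZ/n=0$. Let $Y'$ be the cover defined by the kernel of $\pi_1(Y)\to\mathrm{Aut}(\widetilde M/J)$. The commutator of two lifts of elements of $M_{Y'}$ lies in $J\cap\BZ/n=0$. Thus the extension is abelian over $M_{Y'}$, and it splits after push-out to the divisible group $\Lambda$. This means that $\alpha|_{F_{Y'}}=0$.
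\end{proof}

\section{Properties of the invariant subgroup}

In this section $g:G\to B$ is a connected $B$-group and $X$ is a $G$-variety. For a geometric point $x$ of $X$ above a point $s$ of $B$, we write $o_x:G_s\to X$ for the orbit map. Our aim is Proposition \ref{limit}, which shows that there are enough invariant classes on the tower of $G$-compatible covers.

The unit section $e$ meets every connected component of $G\times_BX$, also after extension of the ground field. So two lifts, to a finite \'etale cover, of a morphism defined on $G\times_BX$ coincide as soon as they coincide along $e$. This has three consequences.
\begin{itemize}
\item A lift of the action to a finite \'etale $X$-scheme is unique.
\item Every $X$-morphism between $G$-compatible covers is equivariant. In particular, twists of $G$-compatible torsors are $G$-compatible.
\item The maps $\rho$ and $p_2$ induce the same map to $\pi_0(X)$, so the classes coming from $\pi_0(X)$ are invariant.
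\end{itemize}

\begin{lem}\label{examples}
Constant connected groups, reductive group schemes, vector groups and abelian schemes are non-degenerate, and so is an extension of two non-degenerate groups.
\end{lem}

\begin{proof}
Being a Serre fibration is local on the base and stable under composition and base change. Groups of the first three kinds are \'etale locally constant. An abelian scheme is smooth and proper, hence topologically locally trivial. In an extension $1\to G'\to G\to G''\to1$, the smooth map $G\to G''$ has local analytic sections, so on complex points it is locally a base change of $G'\to B$.
\end{proof}

For the rest of the section, $G$ is non-degenerate and $X$ is geometrically connected. Complex varieties are locally contractible. By the comparison theorem, the sheaves $R^ig_*\mu_n$ are therefore finite and locally constant, and their formation commutes with base change to any variety or pro-variety $S$ over $B$, defined over $k$ or $\bk$. In particular, if $S$ is connected, a class on $G\times_BS$ that vanishes on one geometric fibre vanishes on all of them.

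Put $\CM=R^1g_*\mu$. Let $Q(S)\subset H^2(G\times_BS,\mu)$ be the group of classes that vanish on the unit section and on the geometric fibres. The unit section splits $\mu$ off $Rg_*\mu$, so the Leray spectral sequence gives an isomorphism, functorial in $S$,
\begin{equation}\label{leray}
Q(S)\cong H^1(S,\CM).
\end{equation}

Fix $x\in X(\bk)$ above $s$, and let $N$ be the image of $o_{x*}:\pi_1(G_s)\to\pi_1(\ol X)$. It is abelian, because the fundamental group of a connected Lie group is abelian.

\begin{lem}\label{orbits}
\textup{(1)} There is a homotopy fibre sequence $G_s(\BC)\xrightarrow{o_x}X(\BC)\to Z$ with $Z$ a connected CW complex.

\textup{(2)} A finite \'etale cover $Y$ of $X$ or of $\ol X$ is $G$-compatible if and only if $N$ acts trivially on $Y_x$. The group $N$ is normal in $\pi_1(X)$.
\end{lem}

\begin{proof}
(1) Let $X_\bullet$ be the nerve of the topological groupoid $(G\times_BX)(\BC)\rightrightarrows X(\BC)$, so that $X_n$ is the space of chains $x_0\to\dots\to x_n$. Put $P_n=X_{n+1}$, with face maps $d_0,\dots,d_n$. Forgetting the last arrow gives a map $P_\bullet\to X_\bullet$. In each degree it is a base change of $G(\BC)\to B(\BC)$, hence a Serre fibration. The squares it forms with the face maps are cartesian, since all arrows are invertible.

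By a theorem of Segal (\cite[Prop.~1.6]{Se}, \cite[Thm.~2.12]{ER}), for a map of semi-simplicial spaces whose face squares are homotopy cartesian, the homotopy fibre of the map of realisations $\|P_\bullet\|\to\|X_\bullet\|$ is that of $P_0\to X_0$. Here it is $G_s(\BC)$. The last-vertex map $\|P_\bullet\|\to X(\BC)$ is a weak equivalence, as the identity arrows provide an extra degeneracy, and it restricts to $o_x$ on this fibre. Take for $Z$ a CW approximation of $\|X_\bullet\|$.

(2) If the action lifts, then $o_x$ lifts through every point of $Y_x$, so $N$ acts trivially. Conversely, suppose that $N$ acts trivially. The fundamental group of $(G\times_BX)(\BC)$ is generated by those of the fibre $G_s(\BC)$ and of the unit section. On both, the monodromies of $p_2^*Y$ and $\rho^*Y$ agree. So over $\BC$ there is an isomorphism $p_2^*Y\cong\rho^*Y$ that is the identity along $e$. By uniqueness, it descends to the field of definition of $Y$ and defines an action. Finally, $N$ is normal in $\pi_1(\ol X)$ by (1). It is normal in $\pi_1(X)$ because the class of $G$-compatible covers of $\ol X$ is stable under Galois conjugation.
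\end{proof}

\begin{prop}\label{limit}
Let $V=\varprojlim Y_n$ be the limit of a tower of geometrically connected $G$-compatible covers of $X$ with $\pi_1(\ol V)=N$. Let $y\in V(\bk)$ lie above $x$, and put $W=\Ker(o_y^*:H^2(\ol V,\mu)\to H^2(G_s,\mu))$.

\textup{(1)} The group $W$ is $\Gamma$-stable and maps isomorphically onto $H^2(\widetilde V,\mu)$.

\textup{(2)} Every $\alpha\in H^2(V,\mu)$ whose geometric class lies in $W$ comes from $H^2_G(Y_n,\mu)$ for some $n$.
\end{prop}

\begin{proof}
(1) The class $o_y^*w$ is the restriction of $\rho^*w$ to the fibre of $p_2$ above $y$. Its vanishing is thus independent of $y\in V(\bk)$, and so $W$ is $\Gamma$-stable. Apply Proposition \ref{top} to the sequence of Lemma \ref{orbits}(1), which is allowed since $\pi_2(G_s(\BC))=0$ by Cartan's theorem. The $Y_n(\BC)$ are cofinal among the covers pulled back from $Z$, and the assertion follows by comparison.

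(2) The class $\delta=\rho^*\alpha-p_2^*\alpha$ lies in $Q(V)=H^1(\pi_1(V),\CM_s)$. The map $o_y:G_s\to V$ is equivariant and $o_y^*\alpha=0$, so the image of $\delta$ in $Q(G_s)=\Hom(\pi_1(G_s),\CM_s)$ is zero. Therefore $\delta|_N=0$.

We may assume that $B$ is connected. The kernel of $\pi_1(V)\to\pi_1(B)$ contains $N$, and hence equals $N$, which is the kernel of $\pi_1(V)\to\Gamma$. Let $B_\infty\to B$ be the pro-finite \'etale cover defined by the image of $\pi_1(V)$. Then $V\to B$ lifts to $B_\infty$, and $\pi_1(B_\infty)=\pi_1(V)/N$. By inflation--restriction and \eqref{leray}, $\delta$ comes from a class $\gamma\in Q(B_\infty)\subset H^2(G\times_BB_\infty,\mu)$. The class $\gamma$ is defined over a finite subcover $B'$ of $B_\infty$. For large $n$, the class $\alpha$, the map $V\to B'$ and the equality between $\delta$ and the pull-back of $\gamma$ all descend to $Y_n$.
\end{proof}

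\section{Descent}

No group action is involved in this section. We first lift adelic points to the maximal abelian cover while controlling prescribed classes of degree $2$ (Proposition \ref{abelian}), and deduce the criterion announced in the introduction. We then construct the towers to which it will be applied.

We need the Poitou--Tate sequence for complexes, in the following form. The symbol $\hat H$ means Tate hypercohomology at a real place and ordinary hypercohomology at a finite place.

\begin{lem}\label{PT}
Let $K$ be a bounded complex of finite $\Gamma$-modules and $P=\Hom(K,\mu)$ its dual. Let $\xi_v\in\hat H^0(k_v,P)$ be classes that come from $H^0(\CO_v,P)$ for almost all $v$. Suppose that $\sum_v\inv_v(\xi_v\cup a)=0$ for all $a\in H^2(k,K)$. Then the set of $r\in H^0(k,P)$ with localisations $(\xi_v)$ is finite and non-empty.
\end{lem}

\begin{proof}
Choose a dense open $U_0\subset\Spec\CO_k$ on which the terms of $K$ are unramified of invertible order and the $\xi_v$ are integral. For a dense open $U\subset U_0$ there is an exact sequence
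$$H^0(U,P)\to\bigoplus_{v\notin U}\hat H^0(k_v,P)\to H^1_c(U,P)\cong\Hom(H^2(U,K),\BQ/\BZ)$$
of finite groups, in which the second map is the sum of the local pairings. This is the sequence for compact supports together with Artin--Verdier duality \cite[II.2.3, II.3.3]{Mi}; the duality passes from sheaves to bounded complexes by the five lemma. For $a\in H^2(U,K)$, the terms $\xi_v\cup a$ with $v\in U$ vanish. Hence some class in $H^0(U,P)$ has localisation $\xi_v$ at every $v\notin U$. It is integral at the places of $U_0\setminus U$, so it extends to $U_0$ by the localisation sequence and excision.

Thus the classes in the finite group $H^0(U_0,P)$ that have the required localisations outside $U$ form a non-empty set. These sets decrease as $U$ shrinks, so they have a common element. By the same extension argument every solution $r$ comes from $H^0(U_0,P)$, which gives finiteness.
\end{proof}

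For a geometrically connected pro-variety $V$ and a $\Gamma$-submodule $W\subset H^2(\ol V,\mu)$, let $H^2_W(V)\subset H^2(V,\mu)$ be the group of classes whose geometric class lies in $W$. For a smooth variety and $W=0$, the next statement belongs to the descent theory of Harari and Skorobogatov \cite{HSk}; see also \cite[\S2]{C2}.

\begin{prop}\label{abelian}
Let $x\in V(\RA_k)$ be orthogonal to $H^2_W(V)$. Then there are a torsor $f:T\to V$ under the profinite $\Gamma$-module $\pi_1(\ol V)^{\mathrm{ab}}$ and a lift $t\in T(\RA_k)$ of $x$ such that:

\textup{(i)} $\ol T\to\ol V$ is the maximal abelian pro-finite \'etale cover;

\textup{(ii)} for each $w\in W^\Gamma$ there is $\beta_w\in H^2(T,\mu)$ with geometric class $f^*w$ and with $\beta_w(t_v)=0$ for all $v$.
\end{prop}

\begin{proof}
Let $p:V\to\Spec k$ be the structure map, and put $D=H^1(\ol V,\mu)$. Morphisms of complexes are taken in derived categories.

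\medskip
\textbf{Step 1, a complex of Galois modules.}
Represent $Rp_*\mu$ by a complex $C^0\to C^1\to\cdots$ of discrete torsion $\Gamma$-modules. Let $K$ be the subcomplex formed by $C^0$, $C^1$ and the $2$-cocycles whose class lies in $W$. Its cohomology modules are $\mu$, $D$, $W$, in degrees $0$, $1$, $2$. They are countable, so we may replace $K$ by a countable quasi-isomorphic subcomplex. Then $K$ is an increasing union of finite subcomplexes $K_n$. Put $P_n=\Hom(K_n,\mu)$. Since $\mu$ has divisible stalks, on any $k$-scheme $S$ the morphisms $K_n\to\mu$ are the elements of $H^0(S,P_n)$.

Let $u_0:p^*K\to\mu$ be adjoint to $K\to Rp_*\mu$. It gives morphisms $\xi_v=x_v^*u_0:K\to\mu$ over $k_v$, which induce the identity on $H^0$. The class $u_0|_{K_n}\in H^0(V,P_n)$ descends to a variety in the tower defining $V$ and spreads out to a model. Hence $\xi_v|_{K_n}$ is integral for almost all $v$. For $a\in H^2(k,K_n)$, the class $u_{0*}p^*a$ lies in $H^2_W(V)$ and takes the value $\xi_v\cup a$ at $x_v$. So Lemma \ref{PT} applies to each $K_n$.

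\medskip
\textbf{Step 2, a global retraction.}
The finite non-empty sets given by Lemma \ref{PT} form an inverse system, so they contain a compatible family $(r_n)$. Over $k'=k$ or $k_v$ we have the Milnor sequence
$$0\to{\varprojlim}^1H^{-1}(k',P_n)\to\Hom_{D(k')}(K,\mu)\to\varprojlim H^0(k',P_n)\to0.$$
Thus $(r_n)$ comes from a morphism $r:K\to\mu$ over $k$. For $k'=k_v$ the left-hand term vanishes, because the groups involved are finite. It follows that $r_v=\xi_v$ at each finite place. In particular $H^0(r)$ is the identity.

Let $v$ be real and put $d=r_v-\xi_v$. As $P_n$ lies in degrees $\leq0$, the kernel of $H^0(k_v,P_n)\to\hat H^0(k_v,P_n)$ consists of the corestrictions of elements of the finite group $H^0(\BC,P_n)=\Hom(H^0(K_n),\mu)$. So we can write $d|_{K_n}=\mathrm{cores}(\varphi_n)$ for a compatible family $(\varphi_n)$, that is, for an element $\varphi\in\mathrm{End}(\mu)=\hat\BZ$. Complex conjugation commutes with $\varphi$, so $2\varphi=H^0(d)=0$. Therefore $\varphi=0$, and $r_v=\xi_v$ at the real places as well.

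Complete $r$ to a triangle $L\to K\xrightarrow{r}\mu$, and let $u:p^*L\to\mu$ be the restriction of $u_0$. Then
$$x_v^*u=0\quad\text{for all }v,$$
and there is a triangle $D[-1]\xrightarrow{a}L\xrightarrow{b}W[-2]$.

\medskip
\textbf{Step 3, the cover.}
The cone of $ua:p^*D[-1]\to\mu$ is a sheaf $E$ on $V$, which fits in an exact sequence
$$0\to\mu\xrightarrow{i}E\to p^*D\to0.$$
Its connecting map $D\to H^1(\ol V,\mu)$ is the identity, up to sign. Let $f:T\to V$ be the scheme of retractions $E\to\mu$ of $i$. It is the limit, over the finite submodules $D'\subset D$, of torsors under $\Hom(D',\mu)$. So it is a torsor under $\Hom(D,\mu)=\pi_1(\ol V)^{\mathrm{ab}}$. Up to sign, its push-out along $\chi\in D$ is the torsor of lifts of $\chi$ to $E$, whose class is $\chi$. This proves (i). Let $\tau:f^*E\to\mu$ be the universal retraction.

\medskip
\textbf{Step 4, the classes and the lifts.}
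Let $j:\mu\to\Cone(u)$ be the canonical map. The octahedral axiom for $ua$ gives a triangle
$$p^*W[-2]\xrightarrow{\kappa}E\xrightarrow{l}\Cone(u)\qquad\text{with}\quad\kappa b=iu,\quad li=j.$$
For $w\in W^\Gamma\subset H^0(V,p^*W)$, put $\beta_w=\tau_*f^*\kappa_*w\in H^2(T,\mu)$. Over $\bk$ we can view $w$ as an element of $H^2(\bk,L)$, and $u$ sends it to $w\in H^2(\ol V,\mu)$. The relation $\kappa b=iu$ then gives $\kappa_*w=i_*w$ in $H^2(\ol V,E)$. Hence the geometric class of $\beta_w$ is $f^*w$.

Since $x_v^*u=0$, the map $x_v^*j$ has a retraction $\varrho_v$. Then $\varrho_v\circ x_v^*l$ is a retraction of $x_v^*i$, that is, a point $t_v\in T(k_v)$ above $x_v$. The value $\beta_w(t_v)$ is the image of $w$ under $\varrho_v\circ x_v^*(l\kappa)$, which is zero because $l\kappa=0$.
\end{proof}

\begin{thm}\label{criterion}
Let $V$ be a geometrically connected pro-variety with $\pi_1(\ol V)$ abelian. Let $W\subset H^2(\ol V,\mu)$ be a $\Gamma$-submodule that maps isomorphically onto $H^2(\widetilde V,\mu)$. Then every morphism from $V$ to a variety $X$ sends $V(\RA_k)^{H^2_W(V)}$ into $X(\RA_k)^{\et,\Br}$.
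\end{thm}

\begin{proof}
Given a point of $V(\RA_k)^{H^2_W(V)}$, take $T$ and $t$ as in Proposition \ref{abelian}. Then $\ol T\cong\widetilde V$, and $f^*:W\to H^2(\ol T,\mu)$ is an isomorphism of $\Gamma$-modules. So the geometric class of any $\alpha\in H^2(T,\mu)$ is $f^*w$ for some $w\in W^\Gamma$. As $H^1(\ol T,\mu)=0$, the Hochschild--Serre spectral sequence shows that $\alpha-\beta_w$ comes from $\Br(k)$. By the reciprocity law, $t$ is orthogonal to all of $H^2(T,\mu)$.

Let $Y\to X$ be a torsor under a finite $k$-group $F$. Since $\pi_1(T)=\Gamma$, its pull-back to $T$ comes from some $\sigma\in H^1(k,F)$. So $T\to X$ lifts to $Y_\sigma$, and the image of $t$ lies in $Y_\sigma(\RA_k)^{\Br(Y_\sigma)}$.
\end{proof}

The last two results of this section use standard arguments; compare \cite[Prop.~3.3]{LX}, \cite{St} and \cite{HSt}.

\begin{lem}\label{component}
If $y\in Y(\RA_k)$ is orthogonal to the image of $\Br(\pi_0(Y))$, then all the $y_v$ lie on one connected component of the variety $Y$, and this component is geometrically connected.
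\end{lem}

\begin{proof}
Choose a component of $Y$ containing some $y_v$, and let $\Spec k'$ be its image in $\pi_0(Y)$. Each $y_v$ lying on it determines a place of $k'$ of degree one above $v$. Let $\Sigma$ be the set of these places. The sum of the invariants over $\Sigma$ vanishes on $\Br(k')$. Hence $\Sigma$ contains every non-complex place of $k'$: otherwise a quaternion algebra ramified at one place in $\Sigma$ and one place outside $\Sigma$ would give a contradiction. So $k'=k$ and every $y_v$ lies on the chosen component.
\end{proof}

Let $X$ be a geometrically connected variety, and let $N\subset\pi_1(\ol X)$ be a closed subgroup that is normal in $\pi_1(X)$. Let $\CC_N$ be the category of finite \'etale $X$-schemes on whose geometric fibre $N$ acts trivially. Suppose given subgroups $\CB(Y)\subset H^2(Y,\mu)$ for $Y\in\CC_N$ that are stable under pull-back, contain the classes coming from $\pi_0(Y)$, and satisfy $\CB(Y\sqcup Y')=\CB(Y)\oplus\CB(Y')$.

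\begin{prop}\label{tower}
Let $x\in X(\RA_k)$. Suppose that, for every torsor $Y\in\CC_N$ under a finite $k$-group, $x$ lifts to $Y_\sigma(\RA_k)^{\CB(Y_\sigma)}$ for some $\sigma$. Then there is a tower of geometrically connected $Y_n\in\CC_N$ whose limit $V$ satisfies $\pi_1(\ol V)=N$, together with a lift of $x$ to $V(\RA_k)$ that is orthogonal to every $\CB(Y_n)$.
\end{prop}

\begin{proof}
Let $\Delta_n$ be the intersection of the open subgroups of $\pi_1(\ol X)$ that contain $N$ and have index at most $n$. It is open in $\pi_1(\ol X)$, as this group is topologically finitely generated. It is normal in $\pi_1(X)$, and $\bigcap_n\Delta_n=N$. Let $\mathcal S_n$ be the set of isomorphism classes of covers $Y\to X$ such that $\ol Y$ is the Galois cover defined by $\Delta_n$ and $x$ lifts to $Y(\RA_k)^{\CB(Y)}$.

The set $\mathcal S_n$ is non-empty. Indeed, choose an open normal subgroup of $\pi_1(X)$ whose intersection with $\pi_1(\ol X)$ is $\Delta_n$. Apply the hypothesis to the corresponding Galois cover of $X$, and then Lemma \ref{component} to the resulting twist. The component obtained belongs to $\mathcal S_n$.

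The set $\mathcal S_n$ is finite. Fix $Y\in\mathcal S_n$. Any $Y'\in\mathcal S_n$ is determined by the torsor $\mathrm{Isom}_{\ol X}(\ol Y,\ol{Y'})$ under the finite $k$-group $A=\mathrm{Aut}_{\ol X}(\ol Y)$. This torsor has a $k_v$-point for every $v$, namely the unique isomorphism matching the chosen lifts of $x_v$. Let $k'/k$ be a finite Galois extension over which $A$ is constant. By Chebotarev's theorem the torsor is trivial over $k'$, so its class lies in the finite set $H^1(k'/k,A)$.

Taking the quotient by $\Delta_n$ gives maps $\mathcal S_{n+1}\to\mathcal S_n$. An element of the inverse limit gives a tower $(Y_n)$. The lifts of $x$ to $Y_n$ form a product of finite sets. Each class in $\CB(Y_n)$ vanishes on all the lifts of $x_v$ for almost all $v$, so the lifts orthogonal to $\CB(Y_n)$ form a closed subset. These compact non-empty sets form an inverse system, whose limit is therefore non-empty.
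\end{proof}

\section{Proofs}

We first combine the results of \S3 and \S4.

\begin{proof}[Proof of Theorem \ref{main}]
The inclusions from left to right are clear. Let $x\in X(\RA_k)^{G\text{-}\et,\Br'_G}$. By Lemma \ref{component}, $x$ lies on a geometrically connected component of $X$, which is $G$-stable. Torsors on this component extend to $X$ by trivial torsors, and invariant classes extend by zero. So we may assume that $X$ is geometrically connected.

Let $N$ be the abelian group defined in \S3. By Lemma \ref{orbits}, $\CC_N$ is the category of $G$-compatible covers. Proposition \ref{tower}, with $\CB(Y)=H^2_G(Y,\mu)$, gives a pro-variety $V$ with $\pi_1(\ol V)=N$ and a lift $y\in V(\RA_k)$ of $x$. Let $W$ be as in Proposition \ref{limit}. By that proposition, $W$ satisfies the hypothesis of Theorem \ref{criterion} and $y$ is orthogonal to $H^2_W(V)$. Hence $x\in X(\RA_k)^{\et,\Br}$.
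\end{proof}

\begin{proof}[Proof of Corollary \ref{homog}]
Pull-back of finite \'etale covers along a faithfully flat morphism of varieties with geometrically connected fibres is fully faithful \cite[IX.3.4]{SGA1}. So, for a $G$-compatible torsor $Y$, the isomorphism $p_2^*Y\cong\rho^*Y$ descends to $X\times_BX$. It is a descent datum, as one checks after pull-back to $G\times_BG\times_BX$. Thus $Y$ comes from $B$, and Theorem \ref{main} applies. The last assertion holds because $H^2_{G_s}(G_s,\mu)=0$ for a connected group $G_s$ over an algebraically closed field of characteristic $0$ \cite[Cor.~3.4]{C2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibration}]
By the homotopy sequence of the fibration and the right exactness of profinite completion, $\pi_1(X)\to\pi_1(Z)$ is surjective and its kernel $N$ is abelian. The objects of $\CC_N$ are the covers pulled back from $Z$. Let $\CB(Y)$ consist of the classes that vanish on the geometric fibres of $Y\to Z$. If $x$ satisfies the conditions in the statement, Proposition \ref{tower} gives $V=\varprojlim Y_n$ and a lift $y$ of $x$.

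Write $Y_n=X\times_ZZ_n$. As in \S3, a class on $\ol Y_n$ that vanishes on one geometric fibre of $Y_n\to Z_n$ vanishes on all of them. So the kernel $W\subset H^2(\ol V,\mu)$ of the restriction to a fibre is $\Gamma$-stable, and $H^2_W(V)=\varinjlim\CB(Y_n)$. By Proposition \ref{top}, $W\cong H^2(\widetilde V,\mu)$. Theorem \ref{criterion} gives $x\in X(\RA_k)^{\et,\Br}$.
\end{proof}

For Theorem \ref{finite} we measure the failure of invariance by a K\"unneth component, as in \cite{C1,C2}, and correct it by cup products of degree one classes, as Skorobogatov and Zarhin do for products of varieties \cite{SZ}.

\begin{proof}[Proof of Theorem \ref{finite}]
Put $\Sigma=X(\RA_k)^{\Br'_G(X)}$, and let $I\subset H^2(X,\mu)$ be the subgroup orthogonal to $\Sigma$. We must show that $I$ has finite index. Dividing $G$ by the kernel of the action can only decrease $H^2_G(X,\mu)$, and hence $I$. So we may assume that the action is faithful. We may also assume that $\Sigma\neq\emptyset$.

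\medskip
\textbf{Step 1, the pairing attached to a class.}
Put $M=\pi_1(\ol G)$ and $H=\pi_1(\ol X)^{\mathrm{ab}}$. All orbit maps induce the same $\Gamma$-homomorphism $\iota:M\to H$. For $\alpha\in H^2(X,\mu)$, the component of $\rho^*\alpha$ in $H^1(\ol X,H^1(\ol G,\mu))$ is a $\Gamma$-equivariant pairing
$$\phi_\alpha:M\times H\to\mu.$$
On topological loops, $\phi_\alpha(m,h)$ is the value of $\rho^*\alpha$ on the torus $m\times h$. In particular, $\phi_\alpha(m,\iota m')$ is the value of $o_x^*\alpha$ on $m\wedge m'\in H_2(G(\BC),\BZ)=\bigwedge^2\pi_1(G(\BC))$, and so it is alternating in $(m,m')$.

Suppose that $\phi_\alpha=0$. Then $o_x^*\alpha=0$, so $\rho^*\alpha-p_2^*\alpha$ lies in $Q(X)=H^1(X,\CM)$ by \eqref{leray}. Its geometric class is $\pm\phi_\alpha=0$, so it comes from $H^1(k,\CM)=Q(\Spec k)$. Thus $\alpha$ is invariant, and in particular $\alpha\in I$.

\medskip
\textbf{Step 2, cup products lie in $I$.}
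Let $\psi:H\times H\to\mu$ be a $\Gamma$-equivariant pairing. It factors through $H/n\times H/n$ for some $n$. By Step 1, geometrically trivial classes are invariant, so Proposition \ref{abelian} applies with $W=0$ to every $x\in\Sigma$. It gives a class $\theta_x\in H^1(X,H/n)$ that vanishes at all the $x_v$ and whose geometric class is the projection $H\to H/n$. Let $\theta$ be one of these classes. For each $x\in\Sigma$, the difference $\theta-\theta_x$ comes from $H^1(k,H/n)$, so $(\theta(x_v))_v$ is a global class. By reciprocity, $c_\psi=\psi_*(\theta\cup\theta)$ lies in $I$. Geometrically $\rho^*\theta=p_1^*o_x^*\theta+p_2^*\theta$ for any orbit map $o_x$, and hence
\begin{equation}\label{cup}
\pm\phi_{c_\psi}(m,h)=\psi(\iota m,h)-\psi(h,\iota m).
\end{equation}

\medskip
\textbf{Step 3, the linear and abelian parts of $G$.}
Let $1\to G_{\mathrm{aff}}\to G\to A\to1$ be the Chevalley decomposition, and write $m\mapsto\bar m$ for the surjection $M\to M_A=\pi_1(\ol A)$. Its kernel $M_0$ is a quotient of the geometric fundamental group of a maximal torus of $G_{\mathrm{aff}}$. Over a finite extension $k'$ of $k$, it is thus a quotient of a power of $\hat\BZ(1)$. The equivariant pairings $M_0\times H\to\mu$ therefore embed in a power of $H^1(\ol X,\BQ/\BZ)^{\mathrm{Gal}(\bk/k')}$. As $X$ is smooth, this last group is finite by the theorem of Katz and Lang \cite[Thm.~1]{KL}. Let $c$ be its exponent.

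The theorem of Nishi and Matsumura (\cite{Ma}; see also \cite{Bri}) states that, for a faithful action of a connected group on a smooth variety, the induced homomorphism $G\to\Alb(X)$ to the abelian Albanese variety has affine kernel. So $A\to\Alb(X)$ has finite kernel. By Poincar\'e reducibility there is a $k$-homomorphism $\Alb(X)\to A$ whose composite with it is multiplication by an integer $d\geq1$. This gives a $\Gamma$-homomorphism $r:H\to M_A$ with $r\iota m=d\bar m$.

\medskip
\textbf{Step 4, conclusion.}
Let $\alpha\in H^2(X,\mu)$. The pairing $c\phi_\alpha$ factors through a pairing $\phi:M_A\times H\to\mu$. By Step 1, the formula $\omega(\bar m,\bar m')=\phi(\bar m,\iota m')$ defines an alternating pairing on $M_A$. Put
$$\psi(h,h')=2d\,\phi(rh,h')-\omega(rh,rh').$$
Then
$$\psi(\iota m,h)=2d^2\phi(\bar m,h)-d\,\omega(\bar m,rh),\qquad\psi(h,\iota m)=-d\,\omega(\bar m,rh).$$
By \eqref{cup}, $2cd^2\phi_\alpha=\pm\phi_{c_\psi}$. Steps 1 and 2 now give $2cd^2\alpha\in I$. So $H^2(X,\mu)/I$ has finite exponent. By Step 1 it is a subquotient of the group of pairings $M\times H\to\mu$, which embeds in a finite power of $\BQ/\BZ$. It is therefore finite.
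\end{proof}

\section{Counterexamples}

This section contains the three constructions of Proposition \ref{sharp}.

\begin{proof}[Proof of Proposition \ref{sharp}(1)]
Since $\mu_4\subset k$, the elliptic curve $E_2:y^2=x(x-9)(x-25)$ has all its $4$-torsion defined over $k$: the differences of the roots are squares. By the Mordell--Weil theorem there is a point $R\in E_2(k)\setminus2E_2(k)$. Its Kummer class $\Gamma\to E_2[4]$ takes a value of order $4$. Pushing out the torsor $[4]:E_2\to E_2$ along a suitable map $E_2[4]\to\BZ/4$, we obtain a $\BZ/4$-torsor $a_2$ on $E_2$ such that $\chi=a_2(R):\Gamma\to\BZ/4$ is surjective. Choose a finite place $v_0$ at which $\chi$ is unramified of order $4$, and $b\in k^\times$ with $v_0(b)=1$.

Let $E_1$ be the curve $y^2=x(x^2+b)$, and let $P=(0,0)$. Let $X$ be the quotient of $E_1\times E_2$ by the free involution $(e_1,e_2)\mapsto(e_1+P,-e_2)$. It is a bielliptic surface on which $G=E_1$ acts by translation. We denote its points by $[e_1,e_2]$.

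The function $h=x^2/b$ on $E_1$ has divisor $4(P)-4(O)$, and translation by $P$ sends it to $h^{-1}$. So $z^4=h$ defines a $\mu_4$-torsor $a_1$ on $E_1$, and translation by $P$ lifts to the involution $z\mapsto z^{-1}$, which acts by inversion on $\mu_4$. Likewise $-1$ lifts to an involution of $a_2$ that acts by inversion on $\BZ/4$. Hence $a_1$ and $a_2$ descend from $E_1\times E_2$ to torsors on $X$ under the quadratic twists of $\mu_4$ and $\BZ/4$ by this double cover. In the cup product the two twists cancel. We get a class $\alpha\in H^2(X,\mu_4)$ whose pull-back to $E_1\times E_2$ is $a_1\cup a_2$.

Since $h=b^{-1}(y/x)^4(1+b/x^2)^{-2}$, we have $a_1(O)=b^{-1}$. Thus $\alpha([O,R])=b^{-1}\cup\chi$ has invariant $\pm1/4$ at $v_0$, and $\alpha([O,-R])=-\alpha([O,R])$. Let $\xi$ be the adelic point equal to $P\cdot[O,R]=[O,-R]$ at $v_0$ and to $[O,R]$ elsewhere. Its pairing with $\alpha$ is $1/2$.

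On the other hand, let $\gamma\in\Br_G(X)$, say $\rho^*\gamma-p_2^*\gamma=p_1^*\lambda$. The point $P$ fixes $[O,O]$, so $\lambda(P)=0$. Hence $\gamma(P\cdot[O,R])=\gamma([O,R])$, and $\xi$ is orthogonal to $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}(2)]
Let $B=\Spec k[t]$. Let $G_1$ be the smooth $B$-group $x^2-ty^2=1$ with the component $\{t=0,\ x=-1\}$ of its special fibre removed, and put $X=G=G_1\times_BG_1$. The fibre of $G$ at $t=0$ is $\BG_a^2$. Over $U=\Spec k[s^{\pm1}]$, with $t=s^2$, the coordinates $z_i=x_i+sy_i$ identify $G_U$ with $\BG_{m,U}^2$. The involution $\sigma:s\mapsto-s$ inverts both coordinates.

A $G$-compatible torsor on $X$ descends to $\BA^1$ and hence comes from $k$, so one of its twists has a section. Therefore $X(\RA_k)^{G\text{-}\et,\Br_G}=X(\RA_k)^{\Br_G(X)}$.

Let $\gamma\in\Br_G(X)$. As $X$ is connected and has a section over $B$, we can take $B'=B$ in Definition \ref{definv}. After subtracting an element of $\Br(\BA^1)=\Br(k)$, we have $e^*\gamma=0$, and then $\rho^*\gamma=p_1^*\gamma+p_2^*\gamma$. Using the decomposition $\Br(\BG_{m,U})=\Br(U)\oplus H^1(U,\BQ/\BZ)$, we can write the pull-back of $\gamma$ to $G_U$ uniquely as $(z_1,\chi_1)+(z_2,\chi_2)$ with $\chi_i\in H^1(U,\BQ/\BZ)$. This class is fixed by $\sigma$, so $\sigma^*\chi_i=-\chi_i$. Since $\sigma$ acts trivially on $H^1(\ol U,\BQ/\BZ)$, the class $2\chi_i$ is constant. It is then fixed by $\sigma$, so $4\chi_i=0$. Consequently, in the fibre $\BG_m^2$ at $t=1$, every adelic point that is a fourth power is orthogonal to $\Br_G(X)$.

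Let $\beta$ be the corestriction from $G_U$ to $G|_{t\neq0}$ of the cubic symbol $(z_1,z_2)_3$. Its residue along $t=0$ lies in $H^1(\BA^2,\BZ/3)=H^1(k,\BZ/3)$. This residue is zero, because $\beta$ vanishes on the unit section, which is transversal to the fibre. By purity, $\beta\in\Br(X)$. On the fibre $t=1$ it equals $2(z_1,z_2)_3$. Choose a finite place $v_0$ and $a,b\in k_{v_0}^\times$ with $(a,b)_3\neq0$. The adelic point of this fibre that equals $(a^4,b^4)$ at $v_0$ and $(1,1)$ elsewhere is orthogonal to $\Br_G(X)$, but not to $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}(3)]
Let $C$ be a conic whose class $\gamma\in\Br(k)$ is non-zero at a place $v_0$. The complement $S$ of the diagonal in $C\times C$ is affine, $S(\BC)$ has the homotopy type of a $2$-sphere, and $\gamma$ vanishes on $S$. Choose a closed embedding $S\subset\BA^n$. Let $X$ be the affine variety obtained by gluing two copies $X_1,X_2$ of $\BA^n$ along $S$. Then $X(\BC)$ has the homotopy type of the suspension of $S(\BC)$, which is a $3$-sphere. So all finite torsors on $X$ and all classes in $H^2(X,\mu)$ come from $k$. For the trivial group $G$, this gives $X(\RA_k)^{G\text{-}\et,\Br'_G}=X(\RA_k)$.

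The exact sequence $1\to\BG_{m,X}\to\BG_{m,X_1}\times\BG_{m,X_2}\to\BG_{m,S}\to1$ yields a class $\alpha\in H^2(X,\BG_m)$ that restricts to $\gamma$ on $X_1$ and to $0$ on $X_2$. The adelic point equal to the origin of $X_1$ at $v_0$ and to the origin of $X_2$ elsewhere is not orthogonal to $\alpha$.
\end{proof}

\end{document}
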